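\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An odd stable multiplicity in the length spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{length spectrum, stable multiplicity, trace identities, free groups, $q$-integers}

\begin{abstract}
The stable multiplicity of a word in two letters is the number of words having the same trace in every $\SL(2,\C)$-representation, counted up to the obvious symmetries. We show that it can be odd and greater than one, by giving an infinite family of words of stable multiplicity exactly three. We also prove an exact doubling theorem, so that all the integers $2^k$ and $3\cdot 2^k$ occur. As a consequence, the multiplicities in the length spectrum of a generic closed hyperbolic surface of genus at least three are not all powers of two.
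\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be the free group on $a$ and $b$. Two words $u,v\in F$ are \emph{trace equivalent}, written $u\approx v$, if $\Tr\rho(u)=\Tr\rho(v)$ for every homomorphism $\rho:F\to\SL(2,\C)$. Horowitz \cite{Hor} proved that an equivalence class consists of finitely many conjugacy classes, and that their number can be arbitrarily large. Randol \cite{Ran} deduced that the length spectrum of a hyperbolic surface has unbounded multiplicities. For later work we refer to the survey \cite{And} and to \cite{Lei}, \cite{KLSS}, \cite{Kap}.

Three operations preserve the trace of every word: conjugation, inversion, and the automorphism
$$
\theta:\quad a\mapsto a^{-1},\qquad b\mapsto b^{-1}.
$$
The \emph{stable multiplicity} $\mult(w)$ is the number of words equivalent to $w$, counted modulo these operations. It was studied by Ginzburg and Rudnick \cite{GR}, who proved that it equals $1$ when the exponents of $w$ are in general position. We also use the number $\nu(w)$ of words equivalent to $w$ counted modulo conjugation and inversion only.

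Which integers are stable multiplicities? The construction of Horowitz proceeds by successive doublings, and to our knowledge no value other than a power of $2$ has been recorded. This leaves two basic questions.

(1) Can a stable multiplicity be odd and greater than $1$?

(2) Are there infinitely many values that are not powers of $2$?

Both have a positive answer. For the first one we prove the following.

\begin{thm}\label{three}
Let $m,n$ be integers with $n>6m>0$, and put $c=bab^{-1}$. The word
$$
w_0=a^{m}c^{-n}a^{m}c^{n}a^{-m}c^{n}
$$
satisfies $\mult(w_0)=3$ and $\nu(w_0)=6$. The two other classes are represented by
$$
w_1=a^{m}c^{-n}a^{n}c^{n}a^{-m}c^{m},
\qquad
w_2=a^{n}c^{-n}a^{m}c^{m}a^{-m}c^{n}.
$$
\end{thm}

For the second one we need a doubling procedure which is exact, that is, which creates no unexpected coincidence of traces. Proposition \ref{double} provides it, and leads to the next result.

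\begin{thm}\label{values}
For every $k\geq0$, the integers $2^k$ and $3\cdot2^k$ are stable multiplicities.
\end{thm}

These values are visible on hyperbolic surfaces. By the multiplicity of a length we mean the number of unoriented closed geodesics of that length.

\begin{thm}\label{surf}
Let $g\geq3$. Every closed hyperbolic surface of genus $g$, outside a countable union of proper real-analytic subsets of Teichm\"uller space, has infinitely many lengths of multiplicity exactly $3\cdot2^k$, for each $k\geq1$.
\end{thm}

The trace identity behind Theorem \ref{three} is a classical one: $U^mV^n$ and $U^nV^m$ have the same trace when $U$ and $V$ do. The new point is that it can be applied to one word in two different ways. Indeed $w_0$ is the relator of the trefoil group evaluated at $a^m$ and $c^{-n}$, and this relator is a product of two conjugates of the generators or their inverses in two ways. Each way produces one new word. The rest of the proof consists in showing that there is no fourth one.

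We do not determine the whole set of stable multiplicities. In particular we do not know whether it contains $5$.

Section \ref{secinv} collects the invariants of a word that can be read from its trace. Section \ref{secthree} contains the proof of Theorem \ref{three} and an example. In Section \ref{secdouble} we establish the doubling procedure and deduce Theorems \ref{values} and \ref{surf}.

\section{Traces of words and $q$-integers}\label{secinv}

We use the theorem of Fricke: for every $w\in F$, the trace of $w(A,B)$ is a polynomial in $\Tr A$, $\Tr B$ and $\Tr AB$, see \cite{Hor}. It implies, for $A,B\in\SL(2,\C)$,
\begin{eqnarray}
\Tr w(A,B)&=&\Tr w(A^{-1},B^{-1}),\label{neg}\\
\Tr w(A,B)&=&\Tr w(B,A)\qquad\text{if }\Tr A=\Tr B.\label{swap}
\end{eqnarray}
Endomorphisms of $F$ preserve the relation $\approx$. By density, it suffices to test this relation on the representations in which $a$ is diagonal.

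\subsection{The exponents of a word}
We write $[n]_q=(q^n-q^{-n})/(q-q^{-1})$. The first lemma is due to Horowitz; we recall the short argument.

\begin{lem}[\cite{Hor}]\label{expo}
Let $w=a^{e_1}b^{f_1}\cdots a^{e_k}b^{f_k}$, with $k\geq1$ and all exponents nonzero. Every word equivalent to $w$ is conjugate to a word of the same form, with the same $k$ and the same multisets $\{|e_i|\}$ and $\{|f_i|\}$.
\end{lem}

\begin{proof}
Consider the representation in which
$$
a^{e}=\begin{pmatrix}q^{e}&[e]_q\\0&q^{-e}\end{pmatrix},
\qquad
b^{f}=\begin{pmatrix}r^{f}&0\\z[f]_r&r^{-f}\end{pmatrix}.
$$
The trace of $w$ is a polynomial of degree $k$ in $z$, with leading coefficient $\prod_i[e_i]_q[f_i]_r$, whereas the traces of the powers of $a$ and $b$ do not depend on $z$. So the trace determines $k$, and it determines $\prod_i[e_i]_q$ up to a constant factor.

If this product is constant, all $|e_i|$ equal $1$. Otherwise the largest order of a root of unity at which it vanishes is $2\max|e_i|$. One divides by the corresponding $q$-integer and repeats. The same applies to the $|f_i|$.
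\end{proof}

\begin{defn}
A word is \emph{thin} if it has the form
$$
w=a^{e_1}b^{\varepsilon_1}\cdots a^{e_k}b^{\varepsilon_k},
\qquad k\geq1,\quad e_i\neq0,\quad\varepsilon_i=\pm1.
$$
We put $\delta_i=(\varepsilon_{i-1}+\varepsilon_i)/2$, with indices modulo $k$. The \emph{type} of the syllable $a^{e_i}$ is the pair $(e_i,\delta_i)$, taken up to a global sign.
\end{defn}

\begin{lem}\label{types}
A word equivalent to a thin word is conjugate to a thin word with the same multiset of types.
\end{lem}

\begin{proof}
By Lemma \ref{expo} it is conjugate to a thin word with the same $|e_i|$. The automorphism $a\mapsto a$, $b\mapsto ba^L$ transforms a thin word, up to conjugacy, by replacing $e_i$ with $e_i+\delta_iL$. If $L>2\max|e_i|$, these integers are nonzero and $|e_i+\delta_iL|$ determines the type. We conclude by applying Lemma \ref{expo} to the images of the two words.
\end{proof}

\subsection{Alternating words}
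Recall that $c=bab^{-1}$. For a sequence of nonzero integers $e=(e_1,\ldots,e_{2k})$ we set
$$
W(e)=a^{e_1}c^{e_2}\cdots a^{e_{2k-1}}c^{e_{2k}}.
$$
Up to conjugacy, these are exactly the thin words in which all $\delta_i$ vanish.

An \emph{interval} is a nonempty proper subset $I\subset\Z/2k\Z$ made of consecutive indices. We write $e(I)=\sum_{i\in I}e_i$ and
$$
s(e)=e_1+\cdots+e_{2k},
\qquad
\Phi_e(t)=\sum_{I}(-1)^{|I|}\,t^{e(I)}.
$$

\begin{lem}\label{intervals}
If $e$ and $e'$ have length $2k$ and $W(e)\approx W(e')$, then $s(e')=\pm s(e)$. If moreover $s(e')=s(e)$, then $\Phi_{e'}=\Phi_e$.
\end{lem}

\begin{proof}
Take
$$
a=\begin{pmatrix}q&0\\0&q^{-1}\end{pmatrix},
\qquad
b^{\pm1}=\begin{pmatrix}\sqrt{1+z}&\pm\sqrt z\\ \pm\sqrt z&\sqrt{1+z}\end{pmatrix}.
$$
The trace of $W(e)$ is a sum over the cyclic sequences $\sigma\in\{\pm1\}^{2k}$. A sequence with $2j$ changes of sign contributes
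$$
\pm\, z^{j}(1+z)^{k-j}\,q^{\sum\sigma_ie_i},
$$
with one factor $-1$ for each change located at a letter $b^{-1}$.

For $j=1$, the set where $\sigma_i=-1$ is an interval $I$. The letters at its two ends are equal if $|I|$ is even and opposite otherwise, so the sign is $(-1)^{|I|}$. Hence, with $s=s(e)$,
$$
\Tr W(e)=(1+kz)(q^{s}+q^{-s})+z\,q^{s}\,\Phi_e(q^{-2})+O(z^2).
$$
Both assertions follow.
\end{proof}

\section{Words of stable multiplicity three}\label{secthree}

In this section $n>6m>0$. The words of Theorem \ref{three} are $w_i=W(e^{(i)})$, where
\begin{eqnarray*}
e^{(0)}&=&(m,-n,m,n,-m,n),\\
e^{(1)}&=&(m,-n,n,n,-m,m),\\
e^{(2)}&=&(n,-n,m,m,-m,n).
\end{eqnarray*}

\subsection{Two factorizations}

\begin{lem}\label{equiv}
One has $w_0\approx w_1\approx w_2$.
\end{lem}

\begin{proof}
If $v$ is conjugate to $a$, then $a^mv^n\approx a^nv^m$ by \eqref{swap}. We use this twice.

For $v=(c^{-n}a^{m})\,c\,(c^{-n}a^{m})^{-1}$ one has $a^mv^n=w_0$ and $a^nv^m=w_2$.

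For $v=(c^{n}a^{-m})\,c\,(c^{n}a^{-m})^{-1}$ one has
$$
a^mv^n=a^{m}c^{n}a^{-m}c^{n}\cdot a^{m}c^{-n},
\qquad
a^nv^m=a^{n}c^{n}a^{-m}c^{m}\cdot a^{m}c^{-n},
$$
which are cyclic permutations of $w_0$ and $w_1$.
\end{proof}

\subsection{Symmetries of the hexagon}
Let $\D$ be the group of order $24$ acting on sequences of length six, generated by $e\mapsto-e$ and by
$$
S(e)=(e_2,e_3,e_4,e_5,e_6,e_1),
\qquad
R(e)=(e_1,e_6,e_5,e_4,e_3,e_2).
$$
Let $\chi:\D\to\{\pm1\}$ be the character taking the value $-1$ on each of these three generators.

\begin{lem}\label{sym}
(i) The equivalence class of $W(e)$ depends only on the $\D$-orbit of $e$.

(ii) Conjugation and inversion of the words $W(e)$ correspond to the subgroup $\langle S^2,-R\rangle$, of order $6$. Together with $\theta$, they correspond to $\ker\chi$.
\end{lem}

\begin{proof}
As a word in $a$ and $b$, the word $W(e)$ is cyclically reduced. So $W(e)$ and $W(e')$ are conjugate if and only if $e'=S^{2j}e$ for some $j$. The inverse of $W(e)$ is conjugate to $W(-Re)$, and
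$$
\theta(W(e))=a^{-e_1}b^{-1}a^{-e_2}b\,a^{-e_3}b^{-1}\cdots a^{-e_6}b
$$
is conjugate to $W(-Se)$. Since $-R$ and $-S$ generate $\ker\chi$, this proves (ii).

Finally $W(-e)\approx W(e)$, by \eqref{neg} applied to the pair $(a,c)$. This gives (i).
\end{proof}

\subsection{The equivalence class of $w_0$}

\begin{prop}\label{class}
A word is equivalent to $w_0$ if and only if it is conjugate to $W(e)$ for some $e$ in the $\D$-orbit of $e^{(0)}$ or of $e^{(1)}$.
\end{prop}

\begin{proof}
The condition is sufficient by Lemmas \ref{equiv} and \ref{sym}.

Conversely, by Lemma \ref{types}, a word equivalent to $w_0$ is conjugate to some $W(e)$, where $e$ has three entries $\pm m$ and three entries $\pm n$. Since $n>6m$, an integer of the form $im+jn$ with $|i|\leq3$ determines $i$ and $j$. By Lemma \ref{intervals}, after replacing $e$ with $-e$ if necessary, $s(e)=m+n$. The entries of $e$ are therefore
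$$
m,\ m,\ -m,\ n,\ n,\ -n
$$
in some order, and $\Phi_e=\Phi_{e^{(0)}}$.

Place the entries at the vertices of a hexagon, and let $N(x,y)$ be the number of sides whose ends carry $x$ and $y$. An interval of sum $-m-n$ consists of the two entries $-m$ and $-n$. An interval of sum $m-n$ consists either of $m,-n$, or of $m,m,-m,-n$; in the second case its complement is an interval consisting of $n,n$. The intervals of sum $n-m$ are described symmetrically. All these intervals have even length. Comparing the three corresponding coefficients with those of $\Phi_{e^{(0)}}$, we get
\begin{eqnarray}
N(-m,-n)&=&0,\label{c1}\\
N(m,-n)+N(n,n)&=&2,\label{c2}\\
N(n,-m)+N(m,m)&=&2.\label{c3}
\end{eqnarray}
As $N(n,n)\leq1$, equation \eqref{c2} leaves two cases.

\smallskip\noindent
\textbf{Case 1.} Both neighbours of $-n$ equal $m$, and the two entries $n$ are not adjacent. Then the three remaining vertices carry $n,-n'$ and $n$ in this order, where $-n'$ is the only entry left, namely $-m$. Thus $e$ is a rotation of $e^{(0)}$.

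\smallskip\noindent
\textbf{Case 2.} Exactly one neighbour of $-n$ equals $m$, and the two entries $n$ are adjacent. By \eqref{c1}, the other neighbour of $-n$ is $n$. Up to a symmetry of the hexagon, $e$ is one of
$$
(m,-n,n,n,-m,m),\qquad(m,-n,n,n,m,-m).
$$
The first sequence is $e^{(1)}$. For the second one the left-hand side of \eqref{c3} vanishes, so it is excluded.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
We compute the stabilizers of $e^{(0)}$ and $e^{(1)}$ in $\D$. The sum of the entries is nonzero, so an element of either stabilizer involves no change of sign. It must fix the fifth position, the only one carrying $-m$. Hence it is the identity or the reflection
$$
T(e)=(e_3,e_2,e_1,e_6,e_5,e_4).
$$
This reflection is the product of $R$ with an even power of $S$, so $\chi(T)=-1$.

One has $Te^{(0)}=e^{(0)}$. The $\D$-orbit of $e^{(0)}$ thus has $12$ elements, and it is a single free orbit of $\ker\chi$. On the other hand $Te^{(1)}=e^{(2)}\neq e^{(1)}$. The $\D$-orbit of $e^{(1)}$ has $24$ elements, and it splits into two free orbits of $\ker\chi$, those of $e^{(1)}$ and $e^{(2)}$.

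By Proposition \ref{class} and Lemma \ref{sym}, we obtain $\mult(w_0)=3$ and $\nu(w_0)=36/6=6$. \qed

\subsection{An example}

\begin{ex}
For $m=1$ and $n=7$, the three words are
\begin{eqnarray*}
w_0&=&a\,b\,a^{-7}b^{-1}a\,b\,a^{7}b^{-1}a^{-1}b\,a^{7}b^{-1},\\
w_1&=&a\,b\,a^{-7}b^{-1}a^{7}b\,a^{7}b^{-1}a^{-1}b\,a\,b^{-1},\\
w_2&=&a^{7}b\,a^{-7}b^{-1}a\,b\,a\,b^{-1}a^{-1}b\,a^{7}b^{-1}.
\end{eqnarray*}
The inequality $n>6m$ plays no role in Lemma \ref{equiv}, which can be tested on smaller exponents. Take $m=1$, $n=2$, and
$a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$c=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
Then $w_0,w_1,w_2$ become
$$
\begin{pmatrix}1&1\\2&3\end{pmatrix},
\qquad
\begin{pmatrix}-1&2\\-3&5\end{pmatrix},
\qquad
\begin{pmatrix}2&3\\1&2\end{pmatrix},
$$
all of trace $4$.
\end{ex}

\section{Exact doubling and the length spectrum}\label{secdouble}

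\subsection{The doubling substitution}
Let $w=a^{e_1}b^{\varepsilon_1}\cdots a^{e_k}b^{\varepsilon_k}$ be a thin word. Put $E=\sum|e_i|$, and choose integers
$$
M>2E,\qquad N>(2k+1)M.
$$
Let $\psi$ and $\bar\psi$ be the endomorphisms of $F$ that fix $a$ and satisfy
$$
\psi(b)=b\,a^{M}b\,a^{N}b,
\qquad
\bar\psi(b)=b\,a^{N}b\,a^{M}b.
$$
They send thin words to thin words, and $\bar\psi=\theta\psi\theta$. If $u\approx w$, then $\psi(u)$ and $\bar\psi(u)$ are therefore both equivalent to $\psi(w)$. This way of producing equivalent words is well known, see \cite{Hor}, \cite{And}. Our contribution is the converse.

\begin{prop}\label{double}
Every word equivalent to $\psi(w)$ is conjugate to $\psi(u)$ or to $\bar\psi(u)$ for some thin word $u\approx w$. Moreover
$$
\nu(\psi(w))=2\nu(w),
\qquad
\mult(\psi(w))=\nu(w).
$$
\end{prop}

We need a density statement.

\begin{lem}\label{dense}
The products $BXBYB$, where $B\in\SL(2,\C)$ is symmetric and $X,Y\in\SL(2,\C)$ are diagonal, are Zariski dense in $\SL(2,\C)$.
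\end{lem}

\begin{proof}
The symmetric matrices form an irreducible surface in $\SL(2,\C)$, so the closure $Z$ of the set of products is irreducible. Taking $X=Y=\Id$, we see that $Z$ contains the cubes of symmetric matrices, hence the whole surface.

For $Y=\Id$, the product $BXB^2$ is symmetric only if $X$ commutes with $B$. So $Z$ is strictly larger than the surface, and it has dimension $3$.
\end{proof}

\subsection{Proof of Proposition \ref{double}}
Let $w'\approx\psi(w)$. By Lemma \ref{types} we may assume that $w'$ is thin, with $k$ syllables of type $(M,1)$, $k$ syllables of type $(N,1)$, and $k$ \emph{short} syllables, whose exponents have absolute values $|e_1|,\ldots,|e_k|$.

The short syllables cut the cyclic word $w'$ into $k$ \emph{blocks}. In view of the types, each block or its inverse has the form $b\,a^{h_1}b\cdots a^{h_r}b$, with $r\geq0$ and $h_i\in\{M,N\}$.

\medskip\noindent
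\textbf{Step 1}. \emph{The long syllables can be treated as independent variables.}
Let $w'(A,X,Y,B)$ be the product obtained from $w'$ by replacing $b$ with $B$, each short syllable $a^e$ with $A^e$, and the syllables $a^{\pm M}$, $a^{\pm N}$ with $X^{\pm1}$, $Y^{\pm1}$. We claim that
\begin{equation}\label{formal}
\Tr w'(A,X,Y,B)=\Tr w(A,BXBYB)
\end{equation}
for all $B\in\SL(2,\C)$ and all diagonal $A,X,Y\in\SL(2,\C)$.

Fix $B$, and let $q,x,y$ be the upper left entries of $A,X,Y$. The difference of the two sides is a linear combination of monomials $q^ix^jy^l$ with $|i|\leq E$ and $|j|,|l|\leq k$. It vanishes for $x=q^M$, $y=q^N$. By the choice of $M$ and $N$, the integers $i+jM+lN$ are pairwise distinct in this range. So the difference vanishes identically.

\medskip\noindent
\textbf{Step 2}. \emph{Every block is $\psi(b)^{\pm1}$ or $\bar\psi(b)^{\pm1}$.}
Put $X=Y=\Id$ in \eqref{formal}. The word obtained from $w'$ by erasing the long syllables is then equivalent to $w(a,b^3)$. By Lemma \ref{expo}, every block contains exactly three letters $b^{\pm1}$, so $r=2$.

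Now put $X=\Id$ and $Y=A$. The exponents of $b$ in $w(a,b^2ab)$ are $\pm1$ and $\pm2$, while a block with $h_1=h_2=M$ would give an exponent $\pm3$. Lemma \ref{expo} excludes such a block. The choice $X=A$, $Y=\Id$ excludes $h_1=h_2=N$ in the same way.

Consequently $w'$ is conjugate to $v(a,\psi(b),\bar\psi(b))$, where $v(a,b_1,b_2)$ is obtained from a thin word by giving an index $1$ or $2$ to each letter $b^{\pm1}$.

\medskip\noindent
\textbf{Step 3}. \emph{Only one index occurs.}
If $B$ is symmetric, the transpose of $G=BXBYB$ is $G^T=BYBXB$. By \eqref{formal} and Lemma \ref{dense},
\begin{equation}\label{transp}
\Tr v(A,G,G^T)=\Tr w(A,G)
\end{equation}
for every diagonal $A$ and every $G\in\SL(2,\C)$.

Let $D=\diag(d,d^{-1})$, and let $H\in\SL(2,\C)$ satisfy $H_{12}H_{21}\neq0$. Choose $C=\diag(\gamma,\gamma^{-1})$ with $\gamma^4d^2H_{12}=H_{21}$. Then $G=CHC^{-1}$ satisfies $G^T=DGD^{-1}$. Since $C$ commutes with $A$ and $D$, equation \eqref{transp} gives
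$$
\Tr v(A,H,DHD^{-1})=\Tr w(A,H),
$$
and this extends to all $H$ by continuity. Taking $D=A^L$, we obtain
\begin{equation}\label{twist}
v(a,b,a^Lba^{-L})\approx w\qquad\text{for all }L\in\Z.
\end{equation}

Suppose that both indices occur in $v$. Then some syllable $a^e$ of the cyclic word lies between two letters with different indices. For large $L$, the left-hand side of \eqref{twist} is conjugate to a thin word having an exponent $e\pm L$. This contradicts Lemma \ref{expo}.

So only one index occurs, and $w'$ is conjugate to $\psi(u)$ or $\bar\psi(u)$, where $u=v(a,b,b)$. The case $L=0$ of \eqref{twist} gives $u\approx w$.

\medskip\noindent
\textbf{Step 4}. \emph{Counting.}
For thin $u\approx w$, the cyclic word $u$ can be read from the blocks and the short syllables of $\psi(u)$. Hence $\psi(u)$ is conjugate to $\psi(u')^{\pm1}$ only if $u$ is conjugate to $u'^{\pm1}$, and the same holds for $\bar\psi$. Further, $\psi(u)$ is never conjugate to $\bar\psi(u')^{\pm1}$, because their blocks differ.

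Up to conjugation and inversion, the class of $\psi(w)$ thus consists of two disjoint families of $\nu(w)$ words. They are exchanged by $\theta$, since $\theta\psi=\bar\psi\theta$. Both formulas follow. \qed

\subsection{Proof of Theorem \ref{values}}
By Lemma \ref{types}, a word equivalent to $ab$ is conjugate to $ab$ or $a^{-1}b^{-1}$, so $\nu(ab)=1$. Applying Proposition \ref{double} repeatedly, with new $M$ and $N$ at each step, we obtain words of stable multiplicities $1,2,4,\ldots$

The word $w_0$ is thin, with $\mult(w_0)=3$ and $\nu(w_0)=6$. After $k$ applications of Proposition \ref{double} we reach a thin word $w$ with
\begin{equation}\label{tower}
\mult(w)=3\cdot2^k,\qquad\nu(w)=3\cdot2^{k+1}.
\end{equation}
This completes the proof. \qed

\subsection{Closed geodesics (proof of Theorem \ref{surf})}
Lengths of closed curves are real-analytic functions on Teichm\"uller space. Outside a countable union of proper analytic subsets, two curves therefore have the same length only if their length functions coincide. It remains to count the curves with a given length function.

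Choose an embedded pair of pants $P$ with connected complement $Q$. Then $Q$ has genus $g-2\geq1$. Identify $\pi_1(P)$ with $F$, the boundary curves being $a$, $b$ and $ab$. Let $\gamma$ be the curve given by a word $w$ as in \eqref{tower}, and let $\gamma'$ have the same length function.

The length of $\gamma$ depends only on the three boundary lengths of $P$. By Fricke's theorem it stays bounded when they tend to zero. The collar lemma then shows that $\gamma'$ does not cross $\partial P$, so it can be homotoped into $P$ or into $Q$.

Suppose that $\gamma'$ is a non-peripheral curve of $Q$. Since $Q$ is not a pair of pants, $\gamma'$ crosses some non-peripheral simple closed curve of $Q$. Shrinking that curve, with $P$ fixed, makes the length of $\gamma'$ tend to infinity while the length of $\gamma$ is constant. This is impossible, so $\gamma'$ is represented by a word $w'\in F$.

The boundary lengths of $P$ are arbitrary positive numbers. The squares of the trace polynomials of $w$ and $w'$ thus agree on an open subset of $\mathbb{R}^3$, and the two polynomials are equal up to sign. Both take the value $2$ at the trivial representation, so $w'\approx w$. Conversely, equivalent words have the same length function. Words that are distinct up to conjugation and inversion give distinct unoriented closed geodesics of $P$.

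Hence exactly $\nu(w)=3\cdot2^{k+1}$ curves share the length function of $\gamma$, for any $k\geq0$. By Lemma \ref{expo}, letting $n$ grow in Theorem \ref{three} yields infinitely many inequivalent words $w$ for each $k$, and so infinitely many lengths. \qed

\end{document}
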